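# Microwave-enhanced hopping conductivity; the role of long-range disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

The excess conductance of hopping films grows sub-linearly with microwave power, and non-Ohmicity sets in far below the expected field. We solve a model in which the logarithm of the local conductivity is a Gaussian field of variance $t$, spread over many length scales. In the limit of small variance per scale, the logarithmic slope of the current-voltage curve obeys a closed Burgers-type equation in $t$. The dc conductance under an ac drive follows from it at every frequency. We prove a bound on the steepness of the response that does not depend on the microscopic non-Ohmic law, and that forces sub-linear power dependence when $t$ is large. The quadratic regime retreats to exponentially small fields, and higher frequencies require larger amplitudes. The limits of the comparison with experiment, notably in the GHz range, are discussed.

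## I. Introduction

A hopping conductor ceases to be Ohmic at rather weak fields. Percolation theories [1–3] place the crossover at

$$F_c=\frac{k_BT}{eL},\tag{1}$$

where $L$ is the hopping length or the percolation radius $L_C$.

Ovadyahu [4] found, in five materials, that microwaves (MW) add a conductance $\Delta G$ that is sub-linear in the power $P$, even for $\Delta G/G\approx1\%$. Plotted against $P^{1/2}$ with a fitted scale factor, it nearly reproduces the dc curve $\Delta G(F)$. He conjectured that the two effects are the same, and left three observations unexplained:

- Non-Ohmicity is visible at about 1 V/m, where equation 1 gives about 700 V/m.
- The dc curve looks self-similar rather than exponential.
- Higher frequencies need larger amplitudes.

The first and third recur in later experiments [5,6]. Long-range potential fluctuations were suggested as a cause of the low onset [4], but we know of no theory that derives it from them. The usual form $\exp(e|F|L/k_BT)$ assumes the sub-linearity, since a smooth odd characteristic gives $\Delta G\propto F^2$ at weak fields.

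In this paper all of these features are derived in one model, starting from an ordinary, smooth local law. The conjecture of Ref. 4 holds in the model in a refined form: the ac drive probes the dc characteristic of a film from which the slowly relaxing long wavelengths have been removed.

We build on several earlier ideas. The Ohmic conductivity of a log-normal film is known exactly [7]. The cubic response of a composite is a fourth moment of the Ohmic field [8], and the field statistics in scale-free log-normal media were obtained by renormalization arguments in Ref. 9. Power-law conductors were solved to second order in the disorder in Ref. 10. Iterated homogenization gives evolution equations for nonlinear laminates [11]. Our use of Itô calculus in the length scale is adapted from work on a linear drift-diffusion problem [12], and linear diffusion in a log-correlated potential is treated in Ref. 13. What is added here is the full nonlinear characteristic with an error bound, its extension to finite frequency, and the law-independent bound on its steepness.

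## II. Model and methods

### The film

We describe an infinite film, on scales above $L_C$, by

$$\mathbf j=\sigma_0F_c\,e^{\varphi(\mathbf x)}J_0(|\mathbf E|/F_c)\,\mathbf E/|\mathbf E|.\tag{2}$$

Only the prefactor fluctuates, because it depends exponentially on the local material parameters while $L_C$ depends on them as a power. We use units $\sigma_0=F_c=1$.

The local law is arbitrary apart from the following conditions. The slope $m_0=d\ln J_0/d\ln E$ is a smooth function of $\ln E$ with bounded derivatives, and for some $M<\infty$ and $\kappa>0$,

$$1\le m_0\le M,\qquad J_0/E\to1,\quad m_0=1+2\kappa E^2+o(E^2)\quad(E\to0).\tag{3}$$

This allows $J_0=\sinh E$, with $\kappa=1/6$, up to any prescribed field.

The field $\varphi$ is stationary, isotropic and Gaussian, with zero mean and variance $t$. Order its modes by wave number, and let $k(\tau)$ be the wave number below which the accumulated variance is $\tau$. We assume $0<k(0)\le k(t)<\infty$, and that each $e$-fold of wave numbers carries a variance of at most $g\le1$:

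$$k(\tau')\le k(\tau)\,e^{-(\tau-\tau')/g}\qquad(\tau'<\tau).\tag{4}$$

A log-correlated field is the case of equality.

The applied field $\mathbf F$ is constant, or periodic in the phase $\theta$ of a drive of frequency $\omega$. Write $\mathbf E=\mathbf F+\nabla V$. The sheet charge is $-2\epsilon|\nabla|V$, where $\epsilon$ is the ambient permittivity, so charge conservation reads

$$\nabla\cdot\mathbf j=k_\omega|\nabla|\,\partial_\theta V,\qquad k_\omega=2\epsilon\omega/\sigma_0 .\tag{5}$$

A steady state is a solution whose fields are statistically uniform and periodic in $\theta$. As usual, we take it to be regular enough for integration by parts.

Brackets $\langle\cdot\rangle$ and norms $\|\cdot\|_p$ refer to the average over disorder and $\theta$. For random fields, $O(\sqrt g)$ is meant in every $L^p$. Constants $C$ may depend on $p$, $t$, $J_0$ and the applied amplitudes, but not on $g$, $\omega$ or the shape of the spectrum.

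### The flow equation

Put $y=\ln F$ and let $m(\tau,y)$ solve

$$\partial_\tau m=\partial_y\big[D(m)\,\partial_ym+R(m)\big],\qquad m(0,\cdot)=m_0,\tag{6}$$

where, with $r=m^{-1/2}$,

$$D=\frac{r^4(2+r)}{4(1+r)^2},\qquad R=(m-1)\,c,\qquad c=\frac{r^3}{2(1+r)^2}.\tag{7}$$

For $m\ge1$ we have $0<D\le D_0=3/16$ and $0<c\le1/8$, with equality at $m=1$. By standard parabolic theory [14], equation 6 has a unique bounded solution. It obeys $1\le m\le M$, and its derivatives are bounded on finite $\tau$-intervals.

Read equation 6 as a linear equation for $m-1$. Then $m(\tau,y)-1$ is the mean of $m_0(X_\tau)-1$, where $X$ is a diffusion with bounded coefficients started at $y$. Since $m_0-1\le Ce^{2y}$, the same bound holds for $m-1$.

Hence $m\to1$ and $\partial_ym\to0$ as $y\to-\infty$. In this limit $X_\tau-y$ becomes Gaussian, with mean $\tau/8$ and variance $3\tau/8$. Averaging $2\kappa e^{2X_\tau}$ gives

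$$m=1+2\kappa e^{\tau}F^2+o(F^2).\tag{8}$$

Define $u=\int_{-\infty}^y(m-1)\,dy'$ and $J(\tau,F)=Fe^{u}$. Then $J(0,\cdot)=J_0$, $m=\partial\ln J/\partial\ln F$, and

$$\partial_\tau u=D\,\partial_y^2u+c\,\partial_yu.\tag{9}$$

Let $W(\tau,\mathbf E)=\int_0^{|\mathbf E|}J\,dF$. Its Hessian $H$ has eigenvalues $mJ/|\mathbf E|$ and $J/|\mathbf E|$, both at least 1. We claim that

$$\partial_\tau W=\frac12W-\frac12\left\langle\frac{(\mathbf n\cdot\nabla W)^2}{\mathbf n\cdot H\mathbf n}\right\rangle_{\mathbf n},\tag{10}$$

where the average is over unit vectors $\mathbf n$. Indeed,

$$\left\langle\frac{\cos^2\vartheta}{h_1\cos^2\vartheta+h_2\sin^2\vartheta}\right\rangle_\vartheta=\frac1{h_1+\sqrt{h_1h_2}},\tag{11}$$

so the average in equation 10 is $|\mathbf E|Jh(m)$, with $h=1/(m+\sqrt m)$. The radial derivative of equation 10 is therefore

$$\partial_\tau u=\tfrac12\big[1-(1+m)h-h'\,\partial_ym\big].$$

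This is equation 9, because $D=-h'/2$ and $R=[1-(1+m)h]/2$. Both sides of equation 10 vanish at $\mathbf E=0$, which proves the claim.

### Building the fields scale by scale

Take independent white noises $\beta_1,\beta_2$ on pairs $(\tau,\mathbf n)$, with intensity $d\tau$ times the uniform probability on the circle. With $k=k(\tau)$, set

$$d\xi=\cos(k\mathbf n\cdot\mathbf x)\,d\beta_1+\sin(k\mathbf n\cdot\mathbf x)\,d\beta_2,\qquad d\eta=\sin(k\mathbf n\cdot\mathbf x)\,d\beta_1-\cos(k\mathbf n\cdot\mathbf x)\,d\beta_2 .$$

At each point these are again independent white noises, and

$$\nabla d\eta=k\mathbf n\,d\xi,\qquad\nabla d\xi=-k\mathbf n\,d\eta .$$

Stochastic integrals below run over both $\tau$ and $\mathbf n$. The field $\varphi_\tau=\int_0^\tau d\xi$ contains the modes below $k(\tau)$, and $\varphi_t=\varphi$.

**Lemma 1.** Let $W$ be the function above, or a positive definite quadratic solution of equation 10. Suppose that $k\le k_1$ before $\tau_1$ and $k_1\le k\le k_2$ on $(\tau_1,\tau_2)$. Let $\mathbf E_{\tau_1}$ be a stationary field built from the modes before $\tau_1$, with $\|\mathbf E_{\tau_1}\|_p\le C$ and $\|\nabla\mathbf E_{\tau_1}\|_p\le C\sqrt g\,k_1$. Then there are stationary fields $\mathbf E_{\tau_2}$, $U$, $\Psi$ such that

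$$\mathbf E_{\tau_2}=\mathbf E_{\tau_1}+\nabla U+O(\sqrt g),\tag{12}$$

$$e^{\varphi_{\tau_2}}\nabla W(0,\mathbf E_{\tau_2})=e^{\varphi_{\tau_1}}\nabla W(\tau_2-\tau_1,\mathbf E_{\tau_1})+\nabla^\perp\Psi+O(\sqrt g).\tag{13}$$

Moreover $\|\mathbf E_{\tau_2}\|_p\le C$ and $\|\nabla\mathbf E_{\tau_2}\|_p+\|\nabla\varphi_{\tau_2}\|_p\le C\sqrt g\,k_2$. If $\mathbf E_{\tau_1}$ has a bounded $\theta$-derivative, then $\|\partial_\theta U\|_p\le C\sqrt g/k_1$.

*Proof.* Evaluate $W$ and $H$ at $(\tau_2-\tau,\mathbf E_\tau)$, and solve at each point the Itô equation

$$d\mathbf E_\tau=-a\,\mathbf n\,d\xi,\qquad a=\frac{\mathbf n\cdot\nabla W}{\mathbf n\cdot H\mathbf n}.\tag{14}$$

The coefficient $a$ is Lipschitz in $\mathbf E$, because $m$ and $\partial_ym$ are bounded. It vanishes at $\mathbf E=0$ and is smooth elsewhere. So $\mathbf E_\tau$ has bounded moments, never reaches zero from a nonzero value, and is differentiable in the parameters $\mathbf x$ and $\theta$ [15].

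By Itô's formula, the drift of $\mathbf j_\tau=e^{\varphi_\tau}\nabla W$ is $e^{\varphi_\tau}$ times

$$-\partial_\tau\nabla W+\tfrac12\nabla W+\big\langle\tfrac12a^2(\mathbf n\cdot\nabla)^2\nabla W-aH\mathbf n\big\rangle_{\mathbf n},$$

where $\partial_\tau$ acts on the first argument of $W$. This vanishes by the gradient of equation 10. Thus $d\mathbf j_\tau=e^{\varphi_\tau}(\nabla W-aH\mathbf n)\,d\xi$.

By the choice of $a$, the vector in parentheses is perpendicular to $\mathbf n$. Write it as $b\,\mathbf n^\perp$. Both $b$ and its $\mathbf E$-gradient grow at most polynomially. Define

$$U=-\int_{\tau_1}^{\tau_2}k^{-1}a\,d\eta,\qquad\Psi=\int_{\tau_1}^{\tau_2}k^{-1}e^{\varphi_\tau}b\,d\eta .$$

In $\nabla U$ and $\nabla^\perp\Psi$, the terms in which the derivative acts on $d\eta$ are exactly $\mathbf E_{\tau_2}-\mathbf E_{\tau_1}$ and $\mathbf j_{\tau_2}-\mathbf j_{\tau_1}$. The remainders are

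$$-\int k^{-1}(\nabla a)\,d\eta\qquad\text{and}\qquad\int k^{-1}\nabla^\perp(e^{\varphi_\tau}b)\,d\eta .$$

Equation 4 gives $\int_0^\tau k^2d\tau'\le gk(\tau)^2/2$, so $\|\nabla\varphi_\tau\|_p\le C\sqrt g\,k(\tau)$. Differentiating equation 14 in $\mathbf x$ and applying the Burkholder inequality,

$$\|\nabla\mathbf E_\tau\|_p^2\le Cgk_1^2+C\int_{\tau_1}^\tau\big(\|\nabla\mathbf E_{\tau'}\|_p^2+k^2\big)\,d\tau' .$$

Gronwall's inequality then gives $\|\nabla\mathbf E_\tau\|_p\le C\sqrt g\,k(\tau)$. The factors of $k$ cancel in the two remainders, which are therefore $O(\sqrt g)$ by the Burkholder and Hölder inequalities.

The same argument bounds $\|\partial_\theta\mathbf E_\tau\|_p$ by $C$. Hence $\|\partial_\theta U\|_p^2\le C\int_{\tau_1}^{\tau_2}k^{-2}d\tau\le Cg/k_1^2$. ∎

**Lemma 2.** Let $\hat{\mathbf E}=\mathbf F+\nabla\hat V$ be a trial field with bounded moments, and let $\hat{\mathbf j}$ be its current according to equation 2. Suppose that

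$$\nabla\cdot\hat{\mathbf j}-k_\omega|\nabla|\partial_\theta\hat V=\nabla\cdot\mathbf f,$$

and put $\varepsilon=\|e^{-\varphi/2}\mathbf f\|_2$. Then the steady state obeys $|\langle\mathbf j-\hat{\mathbf j}\rangle|\le C(\varepsilon+\varepsilon^2)$.

*Proof.* Put $\mathbf d=\mathbf E-\hat{\mathbf E}$. Subtract the trial equation from equation 5, multiply by $V-\hat V$, and average. The capacitive term is a total $\theta$-derivative and drops out, leaving

$$N:=\langle(\mathbf j-\hat{\mathbf j})\cdot\mathbf d\rangle=-\langle\mathbf f\cdot\mathbf d\rangle .$$

Since $H\ge1$, we have $\langle e^\varphi|\mathbf d|^2\rangle\le N$. The Schwarz inequality then gives $N\le\varepsilon^2$.

Where $|\mathbf d|\le1$, we have $|\mathbf j-\hat{\mathbf j}|\le Ce^\varphi(1+|\hat{\mathbf E}|)^{M-1}|\mathbf d|$, whose mean is at most $C\varepsilon$. Where $|\mathbf d|>1$, we have $|\mathbf j-\hat{\mathbf j}|\le M(\mathbf j-\hat{\mathbf j})\cdot\mathbf d$, because the eigenvalue ratio of $H$ is at most $M$. This part contributes at most $M\varepsilon^2$. ∎

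## III. Results and discussion

### The response to dc and ac fields

Let $t_\omega$ be the variance carried by wave numbers above $k_\omega$. These are the fluctuations over which charge can spread within one period. For a drive amplitude $F_1$, define the cycle averages

$$\Sigma_\parallel=\big\langle\partial_FJ(t_\omega,F)\big\rangle_\theta,\qquad\Sigma_\perp=\big\langle J(t_\omega,F)/F\big\rangle_\theta,\qquad F=F_1|\cos\theta| .\tag{15}$$

**Result 1.** (a) In a dc field $F$, the mean current is $J(t,F)+O(\sqrt g)$.

(b) In the field $F_0+F_1\cos\theta$, the mean dc current is $G_\omega F_0+O(\sqrt g)+o(F_0)$, where

$$G_\omega=e^{\gamma}\sqrt{\Sigma_\parallel\Sigma_\perp},\qquad\sinh\frac\gamma2=e^{-(t-t_\omega)/4}\sinh\!\Big(\frac14\ln\frac{\Sigma_\parallel}{\Sigma_\perp}\Big).\tag{16}$$

The $o(F_0)$ term is uniform in $g$ at fixed $t$ and $t_\omega$.

*Proof.* (a) Apply Lemma 1 on $(0,t)$, starting from $\mathbf F$, and take $\hat V=U$. By equations 12 and 13,

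$$\hat{\mathbf j}=\nabla W(t,\mathbf F)+\nabla^\perp\Psi+O(\sqrt g).$$

The first two terms are divergence-free, and the second has zero mean. Lemma 2 applies with $\varepsilon=O(\sqrt g)$.

(b) Let $\tau_\omega=t-t_\omega$, and let $\mathbf e$ be the direction of the applied field. We treat the long and the short wavelengths in turn.

*Long wavelengths.* Seek a solution $\frac12\mathbf E\cdot S(\tau)\mathbf E$ of equation 10 with $S(0)=\Sigma=\mathrm{diag}(\Sigma_\parallel,\Sigma_\perp)$. By equation 11, $S$ stays diagonal. With $\gamma=\frac12\ln(S_\parallel/S_\perp)$,

$$\partial_\tau\ln S_\parallel=-\partial_\tau\ln S_\perp=-\tfrac12\tanh(\gamma/2).$$

Thus $S_\parallel S_\perp$ is conserved and $\sinh(\gamma/2)\propto e^{-\tau/4}$. It follows that $S_\parallel(\tau_\omega)=G_\omega$.

Apply Lemma 1 to this solution on $(0,\tau_\omega)$, starting from $F_0\mathbf e$. It gives static fields with

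$$\mathbf E^L=F_0\mathbf e+\nabla U^L+O(\sqrt g),\qquad e^{\varphi_{\tau_\omega}}\Sigma\mathbf E^L=G_\omega F_0\mathbf e+\nabla^\perp\Psi^L+O(\sqrt g).$$

Here $\mathbf E^L$ is linear in $F_0$. At one point, the joint law of $\mathbf E^L$ and $\varphi_{\tau_\omega}$ does not depend on $g$.

*Short wavelengths.* For each $\theta$, apply Lemma 1 to the nonlinear $W$ on $(\tau_\omega,t)$, with $k_1=k_\omega$, starting from $\mathbf E^L+F_1\cos\theta\,\mathbf e$. Call the resulting potentials $U$ and $\Psi$. The first term on the right of equation 13 is

$$\mathbf I=e^{\varphi_{\tau_\omega}}\nabla W(t_\omega,\mathbf E^L+F_1\cos\theta\,\mathbf e).$$

At $\mathbf E^L=0$, the cycle average of $\nabla W$ vanishes and that of $H$ equals $\Sigma$. By dominated convergence, the cycle average of $\mathbf I$ is therefore $e^{\varphi_{\tau_\omega}}\Sigma\mathbf E^L+o(F_0)$. The oscillating part $\tilde{\mathbf I}$ obeys $\|\nabla\tilde{\mathbf I}\|_p\le C\sqrt g\,k_\omega$, by Lemma 1.

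*Charging.* Define $V^c$, with zero cycle average, by $k_\omega|\nabla|\partial_\theta V^c=\nabla\cdot\tilde{\mathbf I}$. The Riesz transform $|\nabla|^{-1}\nabla$ is bounded on stationary fields in $L^p$ for $1<p<\infty$ [16]. Hence $\nabla V^c=O(\sqrt g)$. For the same reason, the charging term of the short wavelengths,

$$k_\omega|\nabla|\partial_\theta U=-\nabla\cdot\big(k_\omega|\nabla|^{-1}\nabla\,\partial_\theta U\big),$$

is the divergence of an $O(\sqrt g)$ field.

Now take $\hat V=U^L+U+V^c$. Its current is

$$\hat{\mathbf j}=G_\omega F_0\mathbf e+\nabla^\perp(\Psi^L+\Psi)+\tilde{\mathbf I}+O(\sqrt g)+o(F_0).$$

In equation 5, the divergence of $\tilde{\mathbf I}$ is cancelled by the $V^c$ term. Lemma 2 applies with $\varepsilon=O(\sqrt g)+o(F_0)$, and $\tilde{\mathbf I}$ has zero mean. ∎

From here on we work in the limit $g\to0$. The Ohmic conductance is then 1, in agreement with Ref. 7, and the fractional dc excess conductance is

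$$Y=\Delta G/G=e^u-1 .$$

### Sub-linear power dependence

Let $\Phi$ be the standard normal distribution function, and put

$$\psi(x)=\int_{-\infty}^x\Phi=x\Phi(x)+\Phi'(x),\qquad\Lambda=\sqrt{3t/8}.$$

**Result 2.** Define $x$ by $u=\frac43\Lambda\psi(x)$. For every local law, every $t>0$ and every field,

$$1-\frac1m\le\frac43\,\Phi(x),\qquad\text{equivalently}\qquad\frac{dx}{d\ln J}\le\frac1\Lambda .\tag{17}$$

The bound involves neither $M$ nor $\kappa$. It is a nonlinear relative of the Gaussian gradient bounds for the heat equation [17].

*Proof.* Use $z=\ln J$ as the independent variable, and put $q=\partial_zu=1-r^2$. Since $\partial_\tau u|_z=m^{-1}\partial_\tau u|_y$ and $\partial_ym=m^3\partial_zq$, equation 9 becomes

$$\partial_\tau u=\tilde D\,\partial_z^2u+cq,\qquad\tilde D=m^2D=\frac{2+r}{4(1+r)^2}.\tag{18}$$

In this variable $D_0\le\tilde D\le1/2$, whatever the local law. Put $B(q)=cq$ and

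$$A(q)=\int_0^q\tilde D\,dq'=\frac{(1-r)(1+2r)}{4(1+r)} .$$

We need three facts.

1. $D_0q\le A(q)\le A(1-1/M)<1/4$.
2. $B-qB'\ge0$, because $c$ decreases with $q$.
3. $D_0\tilde Dq^2\ge A^2$, because
$$D_0\tilde Dq^2-A^2=\frac{(1-r)^4(2+3r)}{64(1+r)^2}.$$

Let $\mathcal L=\partial_\tau-\tilde D\partial_z^2-B'\partial_z$. Equation 18 gives $\mathcal Lu=B-qB'$, and its $z$-derivative gives $\mathcal LA(q)=0$.

Let $Q(u,\tau)=\frac43\Phi(x)$, with $\Lambda$ evaluated at $\tau$. Direct differentiation gives

$$Q_u=\frac{\Phi'}{\Lambda\Phi}>0,\qquad Q_{uu}=-\frac{3\Phi'\psi}{4\Lambda^2\Phi^3}<0,\qquad Q_\tau=D_0Q^2Q_{uu}.$$

Fix $\varepsilon>0$ and set $Z=A(q)-D_0Q(u+\varepsilon,\tau)$. By fact 2,

$$\mathcal LZ=-D_0\big[Q_\tau+Q_u(B-qB')-\tilde Dq^2Q_{uu}\big]\le D_0\big(\tilde Dq^2-D_0Q^2\big)Q_{uu}.$$

Where $Z>0$, fact 3 gives $\tilde Dq^2\ge A^2/D_0>D_0Q^2$, so $\mathcal LZ<0$ there.

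As $\tau\to0$, $D_0Q(\varepsilon,\tau)\to1/4$. By fact 1, $Z<0$ everywhere for small $\tau$. Since $Z$ and the coefficients of $\mathcal L$ are bounded, the maximum principle gives $Z\le0$ for all $\tau$. Letting $\varepsilon\to0$ and using $A\ge D_0q$ gives $q\le Q$. ∎

Equation 17 bounds the apparent exponent

$$\alpha=\frac{d\ln Y}{d\ln F}=\frac{m-1}{1-e^{-u}}$$

in terms of $Y$ and $t$ alone. A response linear in power has $\alpha=2$. For $t=12$, tabulated values of $\Phi$ give $\alpha<1.42$ at $Y=1\%$ and $\alpha<1.23$ at $Y=10\%$. These bounds hold even when the local law is exponentially steep.

The next result transfers this to the ac experiment. In it, $Y$ and $J$ are evaluated at variance $t_\omega$.

**Result 3.** (a) Let $Y_d=\max_{F\le F_1}(\partial_FJ-1)$. If $t_\omega=t$, then

$$Y(F_1)\le G_\omega-1\le\sqrt{Y(F_1)\,Y_d}\,.\tag{19}$$

(b) Fix $0<\delta_1<\delta_2$. The factor by which the power must be raised to take $G_\omega-1$ from $\delta_1$ to $\delta_2$ tends to infinity as $t_\omega\to\infty$. This is uniform in the local law and in $t\ge t_\omega$.

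*Proof.* (a) In this case $G_\omega=\Sigma_\parallel$. With $f=J-F=FY$,

$$\Sigma_\parallel-1=\int_0^{F_1}f'K\,dF,\qquad K=\frac2\pi\,(F_1^2-F^2)^{-1/2}.$$

The kernel $K$ is increasing and has unit integral. Since $Y$ is nondecreasing, $f(F)\le FY(F_1)$. Integration by parts then gives the lower bound.

For the upper bound, note that $0\le f'\le Y_d$ and $\int_0^{F_1}f'=F_1Y(F_1)$. Under these constraints the integral is largest when $f'=Y_d$ on a final segment and vanishes elsewhere. That value is $\frac2\pi Y_d\arccos(1-Y/Y_d)$. Finally, $\arccos(1-v)\le\frac\pi2\sqrt v$ on $[0,1]$.

(b) Equation 16 gives $\sqrt{\Sigma_\parallel\Sigma_\perp}\le G_\omega\le\Sigma_\parallel$. Also $\Sigma_\perp\ge1$, and $\Sigma_\parallel\ge1+Y(F_1)$ by the argument in (a). Hence $G_\omega\le1+\delta_2$ implies $u(F_1)\le2\ln(1+\delta_2)$.

For bounded $u$, $x\to-\infty$ as $t_\omega\to\infty$. Equation 17 then gives $\partial_yu\to0$, uniformly for $F\le F_1$. So $\Sigma_\parallel$, $\Sigma_\perp$ and $G_\omega$ all equal $e^{u(F_1)}+o(1)$. Passing between the two levels requires a fixed change in $u$ at vanishing slope, and hence a diverging change in $\ln F_1$. ∎

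Equation 19 is a parameter-free version of the correspondence fitted in Ref. 4. For a pure power law $Y\propto F^\alpha$ one has

$$G_\omega-1=(1+\alpha)\langle|\cos\theta|^\alpha\rangle_\theta\,Y(F_1).$$

The two curves then coincide after a rescaling of the field. The scale factor depends on $\alpha$, so a slowly drifting exponent gives a close but imperfect match.

As an example, take $t_\omega=t=12$ and a power at which the effect is 1%. By equation 19, $x<-2.31$ at this amplitude. At the higher field where $x=-1.4$, we have $u<0.104$, $Y<0.1093$ and, by equation 17, $Y_d<0.2432$. The effect there is below 16.4%.

By equation 17, the logarithm of the ratio of the two fields exceeds $0.91\Lambda-0.104>1.82$. Thus *a 38-fold increase in power raises a 1% effect to less than 16.4%, for every local law.*

### The onset field and the frequency dependence

**Result 4.** (a) At the weakest fields,

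$$Y\simeq\kappa e^{t}F^2,\qquad G_\omega-1\simeq\kappa e^{t_\omega}\Big[1+\tfrac12e^{-(t-t_\omega)/4}\Big]F_1^2 .\tag{20}$$

(b) Suppose that $\ln(J_0/E)\ge q_0(\ln J_0-z_0)$ for all $E$, with $q_0>0$. Then for every $t>0$,

$$\ln(1+Y)\ge q_0\Lambda\,\psi\!\Big(\frac{\ln F-z_0}{\Lambda}\Big).\tag{21}$$

(c) Let $F=e^{-st}$ with $s>1/8$. As $t\to\infty$, $t^{-1}\ln Y\to-\mathcal I(s)$, where

$$\mathcal I(s)=\begin{cases}\frac43\left(s-\frac18\right)^2,&\frac18<s\le\frac78,\\[4pt]2s-1,&s\ge\frac78 .\end{cases}\tag{22}$$

*Proof.* (a) Integrate equation 8 to obtain $Y$. Then $\Sigma_\parallel-1\simeq\frac32\kappa e^{t_\omega}F_1^2$ and $\Sigma_\perp-1\simeq\frac12\kappa e^{t_\omega}F_1^2$. Insert these in equation 16.

(b) The function $q_0\Lambda\psi((z-z_0)/\Lambda)$ solves the heat equation with diffusivity $D_0$. Its initial value is $q_0\max(z-z_0,0)\le u$. It is increasing and convex, while $\tilde D\ge D_0$ and $c\ge0$. It is therefore a subsolution of equation 18, read as a linear equation, and stays below $u$. Finally, $z\ge\ln F$.

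(c) *Upper bound.* For $0<\alpha\le2$ we have $u(0,y)\le C_\alpha e^{\alpha y}$. Since $D\le3/16$ and $c\le1/8$, comparison in equation 9 gives

$$u\le C_\alpha\exp\Big[\alpha y+\Big(\frac{3\alpha^2}{16}+\frac\alpha8\Big)t\Big].$$

The choice $\alpha=\min\{2,(8s-1)/3\}$ gives $u\le C_\alpha e^{-t\mathcal I(s)}$. In particular $Y\simeq u$.

*Lower bound.* Take $s\le7/8$, the same $\alpha$, and any $\nu>0$. Put $\zeta=y+s\tau$ and $\Gamma=\mathcal I(s)+3\nu^2/4$. On $|\zeta|\le\pi/2\nu$, define

$$\underline u=\varepsilon\,e^{\alpha\zeta-\Gamma\tau}\cos^2\nu\zeta .$$

A direct calculation gives

$$\Big(\partial_\tau-\tfrac3{16}\partial_y^2-\tfrac18\partial_y\Big)\underline u=-\tfrac38\nu^2\varepsilon\,e^{\alpha\zeta-\Gamma\tau}.$$

The nonlinear terms of equation 9, evaluated on $\underline u$, are $O(\varepsilon^2e^{-2\Gamma\tau})$. For small $\varepsilon$, independent of $t$, the function $\underline u$ is therefore a strict subsolution. It lies below $u$ initially and vanishes at the ends of the interval. Hence $u(t,-st)\ge\varepsilon e^{-\Gamma t}$, and $\nu$ may be taken arbitrarily small.

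For $s>7/8$, use the subsolution for $s=7/8$, translated by $y_0=-(s-7/8)t$ and multiplied by $e^{2y_0}$. This is allowed because $u(0,y)\simeq\kappa e^{2y}$ as $y\to-\infty$. The resulting exponent is $2(s-\frac78)+\frac34=2s-1$. ∎

By equation 20, the length extracted from the weakest-field response exceeds the microscopic length by a factor $e^{t/2}$. The factor $e^t$ is also what the moment arguments of Refs. 8 and 9 would suggest.

Equation 22 shows that, for large $t$, the quadratic law holds only below about $F_ce^{-7t/8}$. Between that field and $F_ce^{-t/8}$, the slope on a doubly logarithmic plot is

$$\alpha=\mathcal I'(s)=\frac{8s-1}{3}.$$

It drifts from 2 to 0 over a range of $\ln F$ proportional to $t$. The curve therefore looks self-similar and shows no sharp threshold. The slope also equals $\sqrt{16\,\mathcal I/3}$, which is the large-$t$ form of the bound in Result 2. That bound is thus asymptotically sharp.

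Raising the frequency lowers $t_\omega$, and by equation 20 it lowers the weak-drive response. For a log-correlated spectrum, $t_\omega=g\ln[k(t)/k_\omega]$ when $k_\omega$ lies inside the band. The amplitude needed for a given small effect then grows as $\omega^{g/2}$, apart from the bounded bracket in equation 20. This has the sign reported in Refs. 4 and 6.

### Relation to experiment

For an idea of magnitudes, let $J_0=\sinh E$ up to $E=5$, with $m_0\ge5$ beyond. The function $\ln(J_0/E)-0.8\ln J_0$ has its minimum, $-0.748$, where $m_0=5$. Equation 21 therefore applies with $q_0=0.8$ and $z_0=0.94$. Take $t=12$ and $F_c\approx700$ V/m, the value for $L_C=0.5\,\mu$m at 4 K.

| Field | $\Delta G/G$, uniform film | $\Delta G/G$, lower bound for $t=12$ |
|---|---|---|
| $0.006F_c\approx4$ V/m | $6\times10^{-6}$ | $10^{-3}$ |
| $0.11F_c\approx80$ V/m | 0.2% | 5% |

Ref. 4 reports non-Ohmicity from about 1 V/m, and an effect of several percent near 80 V/m. An rms fluctuation of 3.5 in $\ln\sigma$ thus gives effects of the observed order, with no microscopic length beyond $L_C$. This is an illustration and not a fit. Three limitations should be kept in mind.

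First, the error in Result 1 is controlled for $g\to0$ at fixed $t$, and its constant grows with $t$. A millimetre-sized sample with $t\approx12$ has $g$ of order one. Applying the formulas there is an extrapolation.

Second, equation 2 is an instantaneous local law and is assumed rather than derived from the hopping rates. It omits heating, which also contributes to $\Delta G$ [18], and the intrinsic dispersion of hopping conduction.

Third, for a sheet resistance of 1 MΩ and $\epsilon=5\epsilon_0$, the length $1/k_\omega$ is about 120 μm at 15 MHz but only 0.7 μm at 2.5 GHz. The mechanism can therefore account for dc and radio-frequency behavior in such a film. At GHz frequencies it requires a less resistive one, and we do not claim to explain the GHz sub-linearity of the most resistive samples.

The last point also offers a test. If long-range fluctuations cause the low onset field, the enhancement of the weak-drive response must diminish as $1/k_\omega$ falls through their range, at frequencies proportional to the sheet conductance.
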